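\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\s}{\sigma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The mosaic length of the one dimensional random energy model
beyond the Kac limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Kac limit, the one dimensional random energy model with $m$
spins per site has a sharp mosaic length. Measured against the ground
state, it diverges as $(T-T_c)^{-2}$. We determine rigorously what
replaces this behavior in the infinite chain at large finite $m$. The
Kac prediction holds only if $m(T-T_c)^2\gg1$, and the overlap step is
then rounded into an error function. For $T-T_c\sim m^{-1/2}$ the
mosaic length is not self-averaging, and we express its law through a
Brownian motion confined to an interval. Closer to $T_c$ the exponent
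changes: the length is $\sqrt m/(T-T_c)$ times a sum of two independent
Rayleigh variables, and the overlap curve has a closed form. At $T_c$
the length saturates at $m^{3/2}$, up to logarithms.
\end{abstract}

\maketitle

\section{Introduction}

According to the mosaic picture of the glass transition \cite{KTW}, a
region with frozen surroundings remembers its initial state up to a
characteristic size, and forgets it beyond that size. Point-to-set
correlations make this idea operational \cite{BB}. They have been
computed in the Kac limit of long interaction range \cite{FM,MS}, where
the memory is lost abruptly. In simulated liquids the loss is gradual.
This has been attributed to a fluctuating surface tension \cite{BBCGV},
and approximate mappings to random field Ising models identify the
reference configuration as a source of such disorder \cite{BCTT}.

Franz, Parisi and Ricci-Tersenghi \cite{FPR} examined the approach to
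the Kac limit in a chain of random energy models with $m$ spins per
site, using the ground state as reference. Treating energy levels as
independent, they found for $m\to\infty$ a jump of the overlap at the
window size $\ell_c$ given by
\begin{equation}
\ell_c+1=\theta^{-2},\qquad \theta=1-T_c/T .\label{kac}
\end{equation}
Their transfer matrix data for $m\le12$ approach this jump too slowly
for a rate to be extracted. They pointed to the ground state energy as
the main cause, but the correlations between levels were left out of
their finite $m$ calculation.

Here we keep these correlations and obtain the limit laws of the
overlap and of the mosaic length. There are four regimes:
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c}
temperature & mosaic length & fluctuations\\ \hline
$\theta\gg m^{-1/2}$ & $\theta^{-2}$ & Gaussian, relative size $1/(\theta\sqrt m)$\\
$\theta\sim m^{-1/2}$ & $m$ & confined Brownian motion\\
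$(\log m)/m\ll\theta\ll m^{-1/2}$ & $\sqrt m/\theta$ & two Rayleigh variables\\
$\theta=0$ & $m^{3/2+o(1)}$ & not determined
\end{tabular}
\end{center}
The first line proves Eq.~(\ref{kac}) and gives the missing rate. The
other three describe behavior that is invisible in the Kac limit.

The chain is also a directed polymer on a complete graph. Such polymers
have been solved for Gumbel and for stable disorder
\cite{BD04,CQR,CMR}. Our analysis of the Gaussian ground state is guided
by the cutoff theory of fronts of Brunet and Derrida \cite{BD97},
proved for branching random walks in Ref.~\cite{BG}. Confinement to a
strip is likewise familiar from branching Brownian motion with
absorption or selection \cite{BBS,Mai}. We use a relative entropy
argument to turn this picture into a statement about the law of the
ground state, and then deduce the thermodynamics of a window.

Sections~\ref{model} and \ref{obs} define the model and the
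observables. Section~\ref{theory} states and proves the results.
Section~\ref{num} relates them to the data of Ref.~\cite{FPR}, and
Section~\ref{concl} concludes.

\section{The model}\label{model}

Each site carries a variable $\s_i\in\{1,\dots,N\}$ with $N=2^m$. The
Hamiltonian is $H=\sum_iE_i(\s_{i-1},\s_i)$, where all the
$E_i(\s,\tau)$ are independent centered Gaussians of variance $m/2$.
The Kac limit has a transition at $\beta_c=1/T_c=2\sqrt{\log2}$. We set
\begin{equation}
n=\log N,\qquad b=T_c/T=1-\theta,\qquad a=n\theta^2,\qquad
\xi_i=-\beta_cE_i-2n .
\end{equation}
A configuration is a path, and its Boltzmann weight is proportional to
$e^{b\sum\xi}$. Let $g_t$ be the centered Gaussian density of variance
$2nt$. Then
\begin{equation}
\xi\ \text{has density}\ N^{-1}e^{-x}g_1(x),\qquad N\,\E e^{b\xi}=e^{a}.
\label{tilt}
\end{equation}

We send the length of the chain to infinity at fixed $m$. This is the
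limit aimed at by the numerical study in Ref.~\cite{FPR}. To see that
it exists, call site $i$ forced if a single state $\tau$ is the strict
maximizer of $\xi_i(\s,\tau)+\xi_{i+1}(\tau,\s')$ for all $\s,\s'$.
Even sites are forced independently and with positive probability.
Every ground state takes the prescribed value at a forced site. Hence
the ground state in any fixed region is eventually independent of the
length of the chain and of its boundary conditions.

We call the limit $\s^*$. Its link variables
$\xi_j^*=\xi_j(\s_{j-1}^*,\s_j^*)$ form a stationary sequence, and we
write
\[
S_j=\xi_1^*+\dots+\xi_j^*,\qquad S_0=0,\qquad \gamma=-\E\xi_1^* .
\]
The maximum of $|\xi_j|$ over its $N^2$ arguments has moments
polynomial in $n$. We will use this to discard events of probability
$e^{-n^2/7}$ from expectations.

\section{The observables}\label{obs}

We freeze the system in $\s^*$ outside the sites $1,\dots,\ell$. The
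window has $k=\ell+1$ links. As in Ref.~\cite{FPR}, $p_0$ is the Gibbs
probability of $\s^*$ in the window, and $q_0$ is the Gibbs average of
\[
q(\s)=\frac1\ell\sum_{i=1}^\ell\delta(\s_i,\s_i^*).
\]
Both depend on the disorder. Their typical values are defined by
$\log p_{typ}=\E\log p_0$ and $\log q_{typ}=\E\log q_0$.

The quantity $1/p_0=\sum_\s e^{-[H(\s)-H(\s^*)]/T}$ increases with $k$
and with $T$. We therefore define the mosaic length of a sample as
\begin{equation}
\Lambda=\min\{k:\ p_0\le1/2\}.
\end{equation}
It is nonincreasing in $T$, and $\Lambda\le k$ exactly when the window
with $k$ links has $p_0\le1/2$.

\section{Theoretical analysis}\label{theory}

Throughout, $m$ is large, $C$ and $c$ denote positive constants, and
``whp'' means with probability tending to one. We write $O_P(u)$ for a
random variable whose ratio to $u$ is bounded in probability.

\subsection{The correlation functions for large $m$}

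Let $\Phi$ be the standard normal distribution function. Let $Y$ be the
stationary \emph{taboo process} \cite{Knight}, that is, Brownian motion
conditioned never to leave $(0,1)$:
\[
dY_t=2\pi\cot(\pi Y_t)\,dt+\sqrt2\,dB_t,\qquad
Y_0\ \text{has density}\ 2\sin^2(\pi y).
\]
Let $R_1,R_2,u_1,u_2$ be independent, with $\P(R_i>r)=e^{-r^2}$ and
$u_i$ uniform on $[0,1]$.

\begin{theorem}\label{main}
Let $m\to\infty$. The temperature $T\ge T_c$ and the size $k\ge2$ may
depend on $m$, with $T$ bounded. Limits of random variables are in law.

(i) Suppose that $a\to\infty$, $k=O(\theta^{-2})$ and
\[
\frac{ak-n}{b\sqrt{2nk}}\to z\in[-\infty,\infty].
\]
Then the limit of $(p_0,q_0)$ is $(1,1)$ with probability $\Phi(-z)$,
and $(0,0)$ otherwise. If $k$ is fixed and $z$ is finite, then
\begin{equation}
\log p_{typ}\sim\log q_{typ}\sim-b\sqrt{2nk}\,[\Phi'(z)+z\Phi(z)].
\label{typ}
\end{equation}

(ii) Suppose that $a\to\alpha\in(0,\infty)$ and
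$k/n\to t\in(0,\infty)$. Let
\[
M_t=\max_{0\le s\le s'\le t}\,[\alpha(s'-s)+Y_s-Y_{s'}]-1,
\]
and let $(s_*,s_*')$ be the maximizer. The limit of $(p_0,q_0)$ is
$(1,1)$ if $M_t<0$, and $(0,\,1-(s_*'-s_*)/t)$ if $M_t>0$. In
particular $\P(\Lambda>tn)\to\P(M_t<0)$.

(iii) Suppose that $a\to0$ and $n\theta/\log n\to\infty$. Then
\begin{equation}
\frac{\pi\theta}{\sqrt n}\,\Lambda\to R_1+R_2 .
\end{equation}
If $\pi\theta k/\sqrt n\to x\in(0,\infty)$, the limit of $(p_0,q_0)$ is
$(1,1)$ if $R_1+R_2>x$, and $(0,\,(u_1R_1+u_2R_2)/x)$ otherwise.
Consequently
\begin{equation}
\E p_0\to F(x)=e^{-x^2}+xe^{-x^2/2}\!\int_0^x\! e^{-v^2/2}dv,\qquad
\E q_0\to\frac{F(x)}2+\frac1{2x}\int_0^x\!F(v)\,dv .\label{curve}
\end{equation}

(iv) At $T=T_c$, whp
$n^{3/2}(\log n)^{-3}\le\Lambda\le2n^{3/2}(\log n)^2$.
\end{theorem}

By monotonicity, the upper bound in (iv) holds for all $T\ge T_c$ and
the lower bound for all $T\le T_c$.

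The proof has three steps. We first bound passage energies and
partition functions from below, uniformly in the end points. We then
identify the law of $S$. Finally we reduce the window to an
optimization over one bubble of sites that differ from $\s^*$.

\subsection{Lower bounds for arbitrary end points}

The boundary states of a window depend on the disorder, so we need
bounds that survive a union over $N^2$ pairs of states. We adapt the
Laplace transform proof of Janson's inequality \cite{Janson,RW}. It
rests on Harris' inequality \cite{Harris}: two increasing functions of
independent variables are nonnegatively correlated.

Fix $0<b\le1$ and a segment of $d$ links. Either its left end is pinned
to a given state ($\nu=1$), or both ends are ($\nu=2$). For a path and
a nonempty interval $I$ of links, put $V(I)=\sum_I(b\xi-a)$. Write $V$
for the sum over the whole segment, and $\nu(I)$ for the number of
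pinned ends touched by $I$. Define the event
\[
\mathcal G_r=\{V(I)\le n(1-\nu(I))-r\ \text{ for all }I\}.
\]
Let $\tilde\P$ be the law along one path, reweighted by $N^de^{V}$. By
Eq.~(\ref{tilt}) it is a probability law. Under it the variables
$b\xi-a$ are independent Gaussians of mean $-n(1-b^2)$ and variance
$2nb^2$.

\begin{lemma}\label{janson}
Let $f$ be nondecreasing with $0\le f(v)\le e^v$, and let
$X=N^{\nu-1}\sum_{\rm paths}f(V)$. If
\[
\kappa:=\tilde\E\,[f(V)e^{-V};\mathcal G_r]\ \ge\ n^2d^2e^{-r},
\]
then $\P(X\le e^{-r})\le e^{1-n^2/6}$.
\end{lemma}

\begin{proof}
Let $w_\eta$ be the term of $X$ due to the path $\eta$. Let $X_\eta$ be
the sum of the terms of all paths that share a link variable with
$\eta$.

Condition on the variables along $\eta$, and classify these paths by
their maximal intervals $I$ of shared links. By Eq.~(\ref{tilt}),
summing and averaging $e^{\sum(b\xi-a)}$ over an unshared stretch gives
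at most $1/N$, or at most $1$ if the stretch reaches a free end.
Counting stretches, a class contributes at most
$\prod_IN^{\nu(I)-1}e^{V(I)}$. On $\mathcal G_r$ each factor is at most
$e^{-r}$. Since $\kappa\le1$ implies $d^2e^{-r}\le1$,
\[
\E[X_\eta\,|\,\eta]\le(1+e^{-r})^{d^2}-1\le2d^2e^{-r}=:1/\lambda
\qquad\text{on }\mathcal G_r .
\]

The remainder $X-X_\eta$ does not involve the variables along $\eta$.
The inequalities of Harris and Jensen therefore give, on $\mathcal G_r$
and for $0\le s\le\lambda$,
\[
\E[e^{-sX}|\,\eta]\ge\E[e^{-sX_\eta}|\,\eta]\;\E e^{-s(X-X_\eta)}
\ge e^{-1}\,\E e^{-sX}.
\]
Multiply by $w_\eta$, average over $\mathcal G_r$ and sum over $\eta$.
As $\sum_\eta\E[w_\eta;\mathcal G_r]=\kappa$, this gives
$-\frac{d}{ds}\log\E e^{-sX}\ge\kappa/e$. Hence
$\P(X\le1/\lambda)\le e\,\E e^{-\lambda X}\le e^{1-n^2/(2e)}$.
\end{proof}

To estimate $\kappa$ we use the kernel $g_t^w$ of Brownian motion with
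variance $2n$ per unit time, killed outside $(0,w)$. Its sine series
and the bound $|\sin jv|\le j|\sin v|$ give
\begin{equation}
g^w_t(y,y')=\frac2w\,e^{-\pi^2nt/w^2}\sin\frac{\pi y}w\,\sin\frac{\pi y'}w\,
(1+\varepsilon),\qquad
|\varepsilon|\le\sum_{j\ge2}j^2e^{-(j^2-1)\pi^2nt/w^2}.\label{kernel}
\end{equation}
The ratio $g_t^w(y,y')/g_t(y-y')$ is nonincreasing in $t$. Indeed it is
the probability that the straight line from $y$ to $y'$, plus
$\sqrt{2nt}$ times a standard bridge, stays in $(0,w)$.

From now on
\[
K=\lceil n^{3/2}\rceil,\qquad h=\pi^2K/n,\qquad r_d=3d/n+20\log n .
\]
We call a length $d\le n^{7/4}$ \emph{admissible} if
$dn(1-b^2)\ge n+r_d$, or if $b=1$ and $d\ge n$.

\begin{lemma}\label{uniform}
Given $b\in(0,1]$, with probability at least $1-e^{-n^2/7}$ the
following hold for all segments in $[0,n^2]$ and all pinned states.

(a) If $d=K$ and $\nu=1$, some path has $\sum\xi\ge-h-11\log n$.

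(b) If $\sqrt n/100\le d\le2K$ and $\nu=2$, some path has
$\sum\xi\ge-n-51\sqrt n$.

(c) If $d$ is admissible and $\nu=2$, then
$\sum_{\rm paths}e^{b\sum\xi}\ge e^{ad-n-r_d}$.
\end{lemma}

\begin{proof}
By a union bound it suffices to check the hypothesis of
Lemma~\ref{janson}. For (a) and (b) we apply it with $b=1$, so that the
partial sums under $\tilde\P$ are a centered Brownian motion at integer
times. We confine this motion to the strip $(-n,-r)$, of width $w=n-r$,
with $r=O(\sqrt n)$. Here ``near'' an edge means inside the strip, at
distance between 1 and 2 from that edge. A step into a given unit
interval at distance $O(\sqrt n)$ has probability at least $c/\sqrt n$.

(a) Take $r=h+10\log n$ and $f(v)=e^{-r-2}\mathbf 1\{v\ge-r-2\}$.
Require the motion to be near the top at times $1$ and $K$, and in the
strip in between. This implies $\mathcal G_r$. Since
$\pi^2nK/w^2=h+O(1)$, Eq.~(\ref{kernel}) gives
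$\kappa\ge cn^{-7/2}e^{-h}\ge n^2K^2e^{-r}$.

(b) Take $r=50\sqrt n$ and $f(v)=e^{-n-r-1}\mathbf 1\{v\ge-n-r-1\}$.
Require the motion to be near the top at time $1$, near the bottom at
time $d-1$, in the strip in between, and in $[-n-r-1,-n-r]$ at time
$d$. This implies $\mathcal G_r$. By the monotonicity above and
$g_{2K}\le1$,
\[
g^w_{d-2}(y,y')\ge g_{d-2}(y-y')\,g^w_{2K}(y,y')
\ge e^{-(25+2\pi^2+o(1))\sqrt n}.
\]
This suffices, because $25+2\pi^2<50$.

(c) Take $r=r_d=o(n)$ and $f(v)=e^v$, so that
$\kappa=\tilde\P(\mathcal G_r)$. Split the constraints into four
groups, according to which ends $I$ touches. Each group defines a
decreasing event. By Harris' inequality, $\kappa$ is at least the
product of their probabilities.

For intervals touching only the left end, it suffices that the first
step be below $-r$ and that the later partial sums not exceed it. By
Sparre Andersen's formula this has probability at least
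$\Phi(-r/\sqrt{2n})/(2\sqrt d)=e^{-o(r)}/\sqrt d$. The right end is
treated in the same way. The constraint on the whole segment has
probability at least $\Phi(-\sqrt2)$, by admissibility.

For interior intervals the worst case is $b=1$. By L\'evy's theorem the
largest rise of a Brownian motion has the law of its largest absolute
value. The cosine martingale on $(-(n-r),n-r)$ then bounds the
probability below by $\exp[-\pi^2nd/(4(n-r)^2)]$. Since $\pi^2/4<3$,
\[
\log(1/\kappa)\le\frac{\pi^2d}{4n}+\log d+o(r)\le r-2\log(nd).\qedhere
\]
\end{proof}

\subsection{Analysis of the ground state}

\begin{theorem}\label{gs}
(a) $\gamma=\pi^2/n+O(n^{-3/2}\log n)$. Equivalently, the ground state
energy per spin is
\begin{equation}
\epsilon^*=-\sqrt{\log2}+\frac{\pi^2}{2(\log2)^{3/2}\,m^2}
+O(m^{-5/2}\log m).\label{egs}
\end{equation}

(b) The total variation distance between $(S_j)_{j\le k}$ and a random
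walk with step density $g_1$ is at most $C\sqrt{k/n}$.

(c) There is a deterministic $W=n+O(\sqrt{n\log n})$ such that the
total variation distance between $(S_j)_{j\le k}$ and
$\big(W(Y_{jn/W^2}-Y_0)\big)_{j\le k}$ is at most
\[
C\left[(k+n\log n)\,n^{-3/2}\log n\right]^{1/2}.
\]

(d) The range $\mathcal R=\max_{0\le j\le K}S_j-\min_{0\le j\le K}S_j$
satisfies $\E\mathcal R\ge n-C\sqrt n\log n$.
\end{theorem}

The leading term in (a) is the one suggested by the cutoff argument of
Ref.~\cite{BD97}. The idea behind (c) is as follows. The ground state
has relative entropy at most $\gamma$ per link with respect to a free
walk. Optimality confines it to a strip of width close to $n$, and this
confinement uses up almost all of that entropy. The ground state must
therefore be close to the cheapest confined process.

\begin{proof}
We write $D(\cdot\|\cdot)$ for relative entropy, $Q_k$ for the law of
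$(\xi_1^*,\dots,\xi_k^*)$, and $P_k=g_1^{\otimes k}$.

\emph{Step 1: the available entropy.} There are $N^{k+1}$ paths on $k$
links, so Eq.~(\ref{tilt}) gives $dQ_k/dP_k\le Ne^{-S_k}$. In
particular
\begin{equation}
\P(S_j-S_i\ge n+v)\le e^{-v}\qquad(i<j),\label{rise}
\end{equation}
and $D(Q_k\|P_k)\le n+\gamma k$. Relative entropy with respect to a
product law is superadditive. By stationarity,
$pD(Q_k\|P_k)\le n+\gamma pk$ for every integer $p\ge1$. Thus
\begin{equation}
D(Q_k\|P_k)\le\gamma k .\label{budget}
\end{equation}

Now start from $\s_0^*$, follow the best path of $K$ links $p$ times in
succession, and rejoin $\s^*$ by one more link. The resulting path
cannot beat $\s^*$. Take expectations, use Lemma~\ref{uniform}(a) for
each block, and let $p\to\infty$. This gives
\begin{equation}
\gamma K\le h+12\log n .\label{gup}
\end{equation}
Part (b) follows from Pinsker's inequality.

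\emph{Step 2: the cost of confinement.} Let $0<w\le2n$,
$\mu=2\sqrt{n\log n}$ and $W=w+2\mu+1$. Let $Q'$ be any law of $K$
increments under which $\mathcal R\le w$. With an independent $u$
uniform on $[0,1]$, put
\[
y_j=S_j-\min_{0\le i\le K}S_i+\mu+u\ \in[\mu,W-\mu],
\]
and call $\hat Q'$ the law of $(y_0,\dots,y_K)$. On its support, its
density equals the density of the increments under $Q'$.

The law $\mathcal T_W$ of $(WY_{jn/W^2})_{j\le K}$ has density
\[
\frac2W\sin\frac{\pi y_0}W\,\sin\frac{\pi y_K}W\;e^{\pi^2nK/W^2}
\prod_{j=1}^Kg_1^W(y_{j-1},y_j).
\]
For points of $[\mu,W-\mu]$ the reflection principle gives
$g_1^W/g_1\ge1-2e^{-\mu^2/n}=1-2n^{-4}$. The prefactor is at least
$n^{-C}$. Therefore
\begin{equation}
0\le D(\hat Q'\|\mathcal T_W)\le D(Q'\|P_K)-\frac{\pi^2nK}{W^2}+C\log n .
\label{cost}
\end{equation}

\emph{Step 3: the two bounds meet.} Write $Q=Q_K$ and
$w_0=n+51\sqrt n$. Let $A=\{\mathcal R\le w_0\}$. Let $B$ be the part
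of $A^c$ where $|S_j-S_i|\ge n$ for some $0<j-i<\sqrt n/100$. The
Gaussian tail gives $P_K(B)\le2K^2e^{-25\sqrt n}\le e^{-24\sqrt n}$.

The remaining event has $Q$-probability at most $e^{-\sqrt n}$. Indeed
Eq.~(\ref{rise}) controls rises of $S$. Lemma~\ref{uniform}(b) controls
falls over at least $\sqrt n/100$ links, because $\s^*$ is optimal
between any two of its points.

Let $Q_A=Q(\cdot|A)$ and $\Delta=D(Q_A\|P_K)-h$. The choice $w=w_0$
defines the $W$ of the theorem. For it
$\pi^2nK/W^2=h-O(\sqrt{\log n})$, so Eq.~(\ref{cost}) gives
$\Delta\ge-C\log n$. Decomposing the entropy over the three events,
\[
h+12\log n\ \ge\ \gamma K\ \ge\ D(Q\|P_K)\ \ge\
Q(A)(h+\Delta)+24\sqrt n\,Q(B)-\log3 .
\]
The right side equals $h+Q(A)\Delta+(24\sqrt n-h)Q(B)-O(1)$, and
$h<10\sqrt n$. It follows that
\[
\gamma K=h+O(\log n),\qquad Q(A^c)=O(n^{-1/2}\log n),\qquad
\Delta=O(\log n).
\]
This proves (a), since
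$\epsilon^*=(\gamma-2n)/(\beta_cm)$. It also gives
$D(\hat Q_A\|\mathcal T_W)\le C\log n$.

\emph{Step 4: shorter blocks.} Let $k'=k+\lceil n\log n\rceil$. We may
assume $k'\le K/2$, as otherwise (c) is trivial. Take
$\lfloor K/k'\rfloor$ consecutive blocks of length $k'$. The law
$\mathcal T_W$ is Markov. By the chain rule and convexity, on at least
one block the relative entropy of $\hat Q_A$ with respect to
$\mathcal T_W$, conditional on the first point of the block, is at most
$Ck'(\log n)/K$.

By Pinsker's inequality this block is within distance
$C[k'(\log n)/K]^{1/2}$ of a sampled taboo process with some initial
law. By Eq.~(\ref{kernel}), after $\lceil n\log n\rceil$ steps that
process is within $O(1/n)$ of stationarity, whatever its initial law.
Keep the last $k$ increments of the block, and remove the conditioning
at the cost $Q(A^c)$. Stationarity of $\xi^*$ then gives (c).

\emph{Step 5: the range.} Apply Eq.~(\ref{cost}) to
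$Q'=P_K(\cdot\,|\,\mathcal R\le w)$. This gives
\[
P_K(\mathcal R\le w)\le n^C\exp[-\pi^2nK/(w+2\mu+1)^2].
\]
Put $\Psi=\pi^2nK/(\mathcal R+2\mu+2)^2$. Summing over the values of
$\lceil\mathcal R\rceil$ shows that $\exp(\Psi\mathbf 1_A)$ has
$P_K$-mean at most $n^C$. The variational formula for relative entropy
then gives $\E[\Psi;A]\le h+C\log n$. Also
$\E[\Psi;A^c]\le hQ(A^c)=O(\log n)$. Jensen's inequality for the convex
function $\mathcal R\mapsto\Psi$ yields (d).
\end{proof}

\subsection{Finite $m$ estimates of the correlation functions}

For $0\le i<j\le k$ define the gain of a bubble between sites $i$ and
$j$, and the best gain:
\begin{equation}
G(i,j)=a(j-i)-n-b(S_j-S_i),\qquad \Gamma=\max_{i<j}G(i,j).
\end{equation}
Keep only the configurations that equal $\s^*$ outside $(i,j)$.
Lemma~\ref{uniform}(c) shows that for $k\le n^{7/4}$, whp,
\begin{equation}
\log(1/p_0)\ge G(i,j)-r_{j-i}\qquad\text{whenever $j-i$ is admissible.}
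\label{lower}
\end{equation}

For the converse, say that $\s\ne\s^*$ has type $(i,j,e)$ if its first
and last disagreements with $\s^*$ are at $i+1$ and $j-1$, and it
agrees with $\s^*$ at $e$ sites between them. Its overlap is
$(i+k-j+e)/(k-1)$.

\begin{lemma}\label{upper}
Suppose that $n\theta/\log n\to\infty$, $b\ge c$ and $k\le n^{7/4}$.
Then whp every set $\mathcal S$ of types has Gibbs probability at most
\[
n^9\,p_0\max_{(i,j,e)\in\mathcal S}\exp[G(i,j)-ae].
\]
In particular $1/p_0\le1+n^9\exp\Gamma$.
\end{lemma}

\begin{proof}
In a finite chain, condition on the ground state being a given path and
on the variables along it. The other variables are then independent
Gaussians conditioned on a decreasing event. By Harris' inequality this
conditioning can only lower the mean of a sum of Boltzmann weights.

Consider the configurations that disagree with $\s^*$ exactly in the
interiors of given bubbles $(i_1,j_1),\dots,(i_p,j_p)$. By
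Eq.~(\ref{tilt}), their total weight relative to $\s^*$ has conditional
mean at most
\begin{equation}
\exp\sum_{s=1}^pG(i_s,j_s).\label{annealed}
\end{equation}
The same bound holds in the infinite chain, conditionally on
$(S_j)_{j\le k}$, because the finite chain ground states eventually
coincide with $\s^*$ in the window.

Let $i=i_1$ and $j=j_p$. The gap from $j_s$ to $i_{s+1}$ contains
$i_{s+1}-j_s+1$ sites, so
\[
ae+\sum_{s}G(i_s,j_s)=G(i,j)+\sum_{s<p}\big[a-n+b(S_{i_{s+1}}-S_{j_s})\big].
\]
By Eq.~(\ref{rise}), whp no rise of $S$ in the window exceeds
$n+5\log n$. On this event each bracket is at most
$-bn\theta+5\log n\le-4\log n$. There are at most $k^2\le n^{7/2}$
possible gaps.

For fixed $(i,j)$, sum the relative weights of all configurations, each
multiplied by $\exp(ae)$. On the event above, the conditional mean of
this sum is at most $(1+n^{-4})^{k^2}\exp G(i,j)\le2\exp G(i,j)$. By
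Markov's inequality, whp the sum is at most $n^5\exp G(i,j)$ for all
pairs at once. Summing over pairs proves the lemma.
\end{proof}

These two bounds give the following \emph{bubble rule}, under the
hypotheses of the lemma. Let $\omega\gg\log n+k/n$, and fix
$\varepsilon>0$. If $\Gamma<-\varepsilon\omega$, then $p_0$ and $q_0$
tend to 1. If $\Gamma>\varepsilon\omega$ and the maximizing pair has
admissible length, then $p_0\to0$, and the Gibbs measure concentrates on
types with $G(i,j)-ae\ge\Gamma-o(\omega)$.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Here $k=O(n/a)=o(n)$. By Theorem~\ref{gs}(b) we may replace $S$ by a
Gaussian walk. With $\omega=b\sqrt{2nk}$ we get
$G(0,k)/\omega\to z+\mathcal N$, where $\mathcal N$ is standard normal.

The exponential martingale gives
$\P(\max_i[bS_i-ai/2]>v)\le\exp(-av/2n)$, and the same holds from the
right end. Hence, uniformly in $i<j$,
\begin{equation}
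G(i,j)\le G(0,k)-\tfrac a2(i+k-j)+O_P(n/a).\label{ends}
\end{equation}
Along a subsequence with $ak<n/2$ we have $z=-\infty$ and whp
$\Gamma<-n/3$, so $p_0\to1$. We may thus assume $ak\ge n/2$. Then
$\omega\gg n/a+\log n$, and $p_0\to1$ on $\{z+\mathcal N<0\}$.

If $z>-\infty$, then $k\theta^2\ge1-o(1)$. The length $k$ is then
admissible, because $k(1-b^2)=k\theta^2(1+b)/(1-b)$ and $b\ge c$. On
$\{z+\mathcal N>0\}$, Eq.~(\ref{lower}) gives $p_0\to0$. By
Lemma~\ref{upper} and Eqs.~(\ref{lower}) and (\ref{ends}), the types
with $i+k-j+e\ge\varepsilon k$ have Gibbs probability at most
$n^9\exp[r_k-\varepsilon ak/2+O_P(n/a)]\to0$. So $q_0\to0$ there too.

Now let $k$ be fixed and $z$ finite, so that $a\sim n/k$. The same
bounds give $\omega^{-1}\log(1/p_0)\to(z+\mathcal N)_+$. They also give
\[
1\le q_0/p_0\le1+n^9\exp[G(0,k)-a/2+O_P(1)]\to1 .
\]
It remains to check uniform integrability. By Eq.~(\ref{annealed}) and
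Markov's inequality, $\log(1/p_0)$ exceeds
$k\log2+(ak-n)_++\sum_{j\le k}|\xi_j^*|$ by more than $v$ with
probability at most $\exp(-v)$. Equation~(\ref{budget}) and the
variational formula, applied to $x^2/8n$, give $\E(\xi_1^*)^2=O(n)$.
Thus $\omega^{-1}\log p_0$ is bounded in $L^2$. So is
$\omega^{-1}\log q_0$, because $p_0\le q_0\le1$. Equation~(\ref{typ})
follows from $\E(z+\mathcal N)_+=\Phi'(z)+z\Phi(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By Theorem~\ref{gs}(c) we may replace $S$ by the sampled taboo process.
Since $b\to1$ and $W/n\to1$, we have uniformly
\[
n^{-1}G(\lfloor sn\rfloor,\lfloor s'n\rfloor)\to\alpha(s'-s)+Y_s-Y_{s'}-1 .
\]
On $[0,t]$ the law of $\alpha s-Y_s+Y_0$ is absolutely continuous with
respect to that of $\sqrt2B_s$. The largest rise of a Brownian motion
has a continuous distribution and is attained at a unique pair of
distinct times. Hence $M_t\ne0$, and the maximizer is unique, almost
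surely.

The maximizing length is of order $n$, so it is whp admissible. Apply
the bubble rule with $\omega=n$. On $\{M_t>0\}$ it forces
$(i/n,j/n)\to(s_*,s_*')$ and $e=o(n)$, which gives the stated overlap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Now $n\ll k\ll n^{3/2}/\log n$, so Theorem~\ref{gs}(c) applies again.
Set $\delta=\sqrt a/\pi$ and $\omega=n\delta=n^{3/2}\theta/\pi$. Define
the rescaled distances to the two walls,
\[
y^+(s)=\frac{1-Y_{s/(\pi^2\delta)}}{\delta},\qquad
y^-(s)=\frac{Y_{s/(\pi^2\delta)}}{\delta}.
\]
Site $j$ corresponds to $s=\pi^2\delta jn/W^2$, and the window to
$[0,x+o(1)]$.

The hypotheses give $\omega\gg\sqrt n\log n+n\theta+k/n$. In particular
$bW-n=o(\omega)$. If $s,s'$ correspond to $i,j$, then uniformly
\begin{equation}
G(i,j)/\omega=s'-s-(1+o(1))\,[y^+(s)+y^-(s')]+o(1).\label{scaled}
\end{equation}
The restriction to integer sites is harmless. Over one step, the law of
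$Y$ has bounded density with respect to a Brownian motion started
uniformly. So whp $WY$ oscillates by $O(\sqrt{n\log n})=o(\omega)$
within every step.

Let $\psi(v)=\sqrt2\sin\pi v$. Let $\psi_1,\psi_2,\dots$ be the
normalized Dirichlet eigenfunctions of the interval
$(\delta y,1-\delta y')$. The probability that $Y$ stays in this
interval for a time $t=s/(\pi^2\delta)$ is
\[
\sum_{j\ge1}\langle\psi,\psi_j\rangle^2
\exp\Big[\pi^2t-\frac{j^2\pi^2t}{(1-\delta y-\delta y')^2}\Big]
\ \longrightarrow\ \exp[-2s(y+y')].
\]
Here we used that the coefficients sum to at most 1 and that the first
tends to 1.

Such events on disjoint intervals of $s$ are asymptotically
independent. To see this, shorten each interval by $\sqrt\delta$. By the
same formula this changes the probabilities by $o(1)$. The intervals are
then separated by a diverging time for $Y$, and Eq.~(\ref{kernel}) gives
mixing. Consequently the minima of $y^+$ and $y^-$ over finitely many
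intervals converge jointly. Their limits are the lowest heights, over
those intervals, of two independent Poisson processes of intensity
$2\,ds\,dy$ on $y>0$.

The leading part of Eq.~(\ref{scaled}) is
\[
x-[s+y^+(s)]-[(x-s')+y^-(s')].
\]
Whenever this is positive, $s<s'$ holds automatically. The two brackets
can therefore be minimized separately. Partition the window into short
intervals and let the mesh tend to zero. The minima and their locations
then converge to those of the Poisson processes, which are almost surely
unique.

The triangle $\{s,y>0,\ s+y\le r\}$ has intensity $r^2$. So the least
value of $s+y$ is distributed as $R_1$, and it is attained at
$s=u_1R_1$. The second bracket gives $R_2$, attained at $x-s'=u_2R_2$.
Restricting to the window changes only minima that exceed $x$.

The limit of $\Gamma/\omega$ is thus negative if $R_1+R_2>x$. It equals
$x-R_1-R_2$ if $R_1+R_2<x$. In that case the optimal length is of order
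$k\gg n$, and is whp admissible. The bubble rule fixes the two ends, and
forces $e=o(k)$ because $ak\sim x\omega$. This proves the limit laws.

Finally, completing the square gives
\[
\P(R_1+R_2>x)=\exp(-x^2)+\int_0^x2r\exp[-r^2-(x-r)^2]\,dr=F(x).
\]
Also $\E[R_1+R_2;\,R_1+R_2\le x]=\int_0^xF-xF(x)$. These two identities
give Eq.~(\ref{curve}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iv)]
The lower bound follows from (iii) at $\theta=(\log n)^2/n$, by
monotonicity in $T$.

For the upper bound take $b=1$, $p=\lceil(\log n)^2\rceil$ and
$k=(p+1)K$. Let $I$ maximize $S$ on $[0,K]$, and let $J$ minimize it on
$[pK,k]$. By stationarity and Theorem~\ref{gs}(a,d),
\[
\E(S_I-S_J)=\E\mathcal R+\gamma pK\ge n+ph-C\sqrt n\log n .
\]
On the other hand, we can join $\s_I^*$ to $\s_J^*$ by at most $p$ paths
from Lemma~\ref{uniform}(a), followed by one from
Lemma~\ref{uniform}(b) of length between $K$ and $2K$. Outside an event
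of probability $\exp(-n^2/7)$, optimality of $\s^*$ gives
\[
S_I-S_J\le n+ph+52\sqrt n .
\]
Apply Markov's inequality to the difference between the two sides. We
find that whp $G(I,J)=S_I-S_J-n\ge ph-\sqrt n(\log n)^{3/2}$.

The length $J-I$ is admissible. Equation~(\ref{lower}) therefore gives
$\log(1/p_0)\ge(\pi^2-3-o(1))\,p\sqrt n$, and so $\Lambda\le k$ whp.
\end{proof}

\section{Relation to the numerical results}\label{num}

We have run no simulations. Our theorems are asymptotic, so they do not
give error bars at small $m$. They do identify the parameter that
controls the data of Ref.~\cite{FPR}.

By Theorem~\ref{main}(i), the step at $k=\theta^{-2}$ has relative width
\begin{equation}
\frac{\delta k}{k}=b\sqrt{\frac2a}
=\frac{T_c}{T-T_c}\sqrt{\frac{2}{m\log2}} .
\end{equation}
The data were taken at $T=0.8$, where $\theta\simeq0.25$ and
$a\simeq0.043\,m$. For $m=6,\dots,12$ the parameter $a$ runs from $0.26$
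to $0.52$, whereas a sharp step needs $a\gg1$. At this temperature the
formula gives a width of ten percent only for $m\simeq2600$.

The same data show a free energy minimum at positive overlap, while the
Kac limit places it at zero. This is the behavior found in regimes (ii)
and (iii). There the best bubble starts at a high point of $S$ and ends
at a low one, leaving a finite fraction of the window frozen.

Finally, Ref.~\cite{FPR} interpolated the correction to the ground state
energy by a term in $m^{-3/2}$. Equation~(\ref{egs}) shows that the
asymptotic power is $m^{-2}$.

\section{Conclusions}\label{concl}

In this model the sharp mosaic transition requires the Ginzburg
condition $m(T-T_c)^2\gg1$. When it holds, the fluctuations of the
ground state energy only round the step. When it fails, they determine
the mosaic length.

The reason is that the accumulated energy of the ground state moves in
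a strip whose width equals, to leading order, the cost of opening a
bubble. A bubble placed between rare visits to the two walls is
therefore almost free. This lowers the exponent of the mosaic length
from 2 to 1, and the growth stops at $m^{3/2+o(1)}$ when $T$ reaches
$T_c$.

We have not determined the limit law of $\Lambda$ at $T_c$, nor its
order below $T_c$, where we have only a lower bound. The case of a
reference configuration drawn at equilibrium also remains to be treated.

\end{document}
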